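# A short proof that semicrossed products determine outer conjugacy

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, elementary proof that two unital C\*-dynamical systems have isometrically isomorphic semicrossed products if and only if they are outer conjugate. Davidson and Kakariadis proved this for injective or surjective endomorphisms and in several other cases. Katsoulis and Ramsey proved it in general using operator Möbius transformations. Our proof rests instead on the fact that a nondecreasing sequence of norms tending to zero is identically zero. The same argument classifies tensor algebras of multivariable systems up to isometric isomorphism.

## 1. Introduction

A *system* $(A,\alpha)$ is a unital C\*-algebra $A$ with a unital $*$-endomorphism $\alpha$. A *covariant pair* $(\pi,V)$ consists of a $*$-representation $\pi$ of $A$ and a contraction $V$ on the same space, with $\pi(a)V=V\pi(\alpha(a))$ for all $a\in A$. The *semicrossed product* $A\times_\alpha\mathbb Z_+$ is the completion of the algebra of polynomials $p=\sum_k v^ka_k$, multiplied by the rule $av=v\alpha(a)$, in the norm

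$$\|p\|=\sup_{(\pi,V)}\Big\|\sum_k V^k\pi(a_k)\Big\|.$$

Systems $(A,\alpha)$ and $(B,\beta)$ are *outer conjugate* if there are a $*$-isomorphism $\gamma:A\to B$ and a unitary $u\in A$ such that $\gamma^{-1}\beta\gamma(a)=u\alpha(a)u^*$ for all $a\in A$.

**Theorem 1.** *Let $(A,\alpha)$ and $(B,\beta)$ be arbitrary systems. Then $A\times_\alpha\mathbb Z_+$ and $B\times_\beta\mathbb Z_+$ are isometrically isomorphic if and only if the systems are outer conjugate.*

### Previous results

Muhly and Solel [7] treated automorphisms with full Connes spectrum. Davidson and Katsoulis treated commutative algebras [2] and automorphisms of separable simple algebras [3].

Davidson and Kakariadis [1, Theorems 1.1 and 1.2] proved Theorem 1 when $\alpha$ is injective or surjective, and under each of six other hypotheses. They conjectured the general statement. Their proof uses direct limits for the injective case, and an analysis of the ideals $\ker\alpha^k$ for several of the others.

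Katsoulis and Ramsey [5, Corollary 2.7] proved the conjecture. Theirs is the only earlier proof of the general statement that I know. Given an isometric isomorphism $\varphi$, let $b$ be the constant term of $\varphi(v)$. Their proof has four stages.

1. A dilation theorem from [6] shows that $\varphi$ is completely isometric.
2. An argument with Cesàro means and norming vectors shows that $\|b\|<1$ [5, Proposition 2.2].
3. The Möbius transformation
$$v\mapsto(1-bb^*)^{1/2}(1-vb^*)^{-1}(b-v)(1-b^*b)^{-1/2}$$
is shown by computation to define a completely isometric involutive automorphism [5, Theorem 2.1].
4. After composing $\varphi$ with this automorphism, they compare the Fourier expansions of the new isomorphism and its inverse. This gives an invertible intertwiner, and hence a unitary one [5, Lemma 2.3 and Corollary 2.4].

### What is new

The contribution of this note is a simpler proof of Theorem 1, and hence of both main theorems of [1]. It has no case distinctions and uses no direct limits, matrix norms or Möbius transformations. It needs only the trivial bound $\|b\|\le1$.

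Identify the two algebras, and call their generators $v$ and $w$. Then $v-b=wg$ for some element $g$. The earlier proofs study the coefficient of $w$ in $v$, which is the constant term of $g$. We show instead that *$g$ itself is invertible*. It is right invertible by density, and then left invertible because $(v-b)f=0$ forces $f=0$. This last step replaces the main work in both [1] and [5].

Section 4 applies the same argument to several endomorphisms. It recovers the main theorem of [5], with the hypothesis "completely isometric" weakened to "isometric".

Several ingredients are borrowed. Step 1 below is a variant of [1, Lemma 3.2], and Step 3 is the polar decomposition argument of [1, Key Lemma 3.4]. The idea of recentring at $b$ underlies the Möbius transformation in [5]. Step 2 is modelled on the textbook proof that the unilateral shift has no eigenvalues. All three steps are proved in full here.

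## 2. Standard facts

Let $A$ act faithfully and unitally on a Hilbert space $H$. We use the usual concrete model of $\mathcal A=A\times_\alpha\mathbb Z_+$ on $H\oplus H\oplus\cdots$. In it, $v$ is the unilateral shift and $a\in A$ acts as $\operatorname{diag}(a,\alpha(a),\alpha^2(a),\dots)$. This model is isometric [6, 8]; for completeness, the Appendix gives a proof.

Every $f\in\mathcal A$ is a norm limit of polynomials, so it has the form

$$f=\begin{pmatrix}f_0&0&0&\cdots\\ f_1&\alpha(f_0)&0&\cdots\\ f_2&\alpha(f_1)&\alpha^2(f_0)&\cdots\\ \vdots&\vdots&\vdots&\ddots\end{pmatrix},\qquad f_k\in A.$$

We call the $f_k$ the *coefficients* of $f$.

**(F1)** *The coefficients determine $f$, and $\|f_k\|\to0$. Moreover $(vf)_{k+1}=f_k$, and $(af)_k=\alpha^k(a)f_k$ for $a\in A$.*

The limit holds because $\|f_k\|\le\|f-p\|$ for every polynomial $p$ of degree less than $k$. The rest is read off from the matrix.

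**(F2)** *We have $\|vf\|=\|f\|$. The constant term $f\mapsto f_0$ is a contractive homomorphism $\mathcal A\to A$ that fixes $A$ and has kernel $v\mathcal A$.*

Only the kernel needs comment. It clearly contains $v\mathcal A$, and $v\mathcal A$ is closed because $v$ is an isometry. Since $f-f_0\in v\mathcal A$ for polynomials $f$, the same holds for all $f$.

**(F3)** *An isometric isomorphism $\varphi:A\times_\alpha\mathbb Z_+\to B\times_\beta\mathbb Z_+$ restricts to a $*$-isomorphism of $A$ onto $B$.*

Suppose that $x$ and $x^{-1}$ are contractions in $\mathcal A$. Then $x^*=x^{-1}$, so both $x$ and $x^*$ are lower triangular, and $x\in A$. This characterizes the unitaries of $A$ in terms of the normed algebra $\mathcal A$. Hence $\varphi$ maps them onto the unitaries of $B$, with $\varphi(x^*)=\varphi(x)^{-1}=\varphi(x)^*$. Since unitaries span a unital C\*-algebra, (F3) follows.

## 3. Proof of Theorem 1

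Let $v$ and $w$ be the generators of $\mathcal A=A\times_\alpha\mathbb Z_+$ and $\mathcal B=B\times_\beta\mathbb Z_+$.

Suppose first that the systems are outer conjugate. We may assume that $A=B$ and $\beta=u\alpha(\cdot)u^*$. Then $a(wu)=(wu)\alpha(a)$ and $a(vu^*)=(vu^*)\beta(a)$. By the definition of the norms, $v\mapsto wu$ and $w\mapsto vu^*$ extend to contractive homomorphisms fixing $A$. They are mutually inverse, hence isometric.

Conversely, suppose that $\mathcal A$ and $\mathcal B$ are isometrically isomorphic, and use the isomorphism to identify them. By (F3), this identifies $A$ and $B$ as C\*-algebras. We now have one algebra $\mathcal A$ in which

$$av=v\alpha(a),\qquad aw=w\beta(a)\qquad(a\in A).$$

Coefficients $f_k$ will always be taken with respect to $v$. Let $E:\mathcal A\to A$ be the constant term with respect to $w$, and put

$$b=E(v),\qquad t=v-b.$$

Then $\|b\|\le1$ and $E(t)=0$. By (F2), there is $g\in\mathcal A$ with

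$$t=wg.$$

Applying $E$ to $av=v\alpha(a)$ gives $ab=b\alpha(a)$, so

$$at=t\alpha(a)\qquad(a\in A).\tag{1}$$

**Step 1: $g$ has a right inverse.** By (1), $A+t\mathcal A$ is a subalgebra. It contains $A$ and $v=b+t$, so it is dense. Choose $a_i\in A$ and $h_i\in\mathcal A$ with $a_i+th_i\to w$. Applying $E$ gives $a_i\to0$. Therefore

$$\|gh_i-1\|=\|wgh_i-w\|=\|th_i-w\|\to0.$$

So $gh_i$ is invertible for large $i$, and there is $h\in\mathcal A$ with $gh=1$.

**Step 2: $g$ is invertible.** Put $f=1-hg$. Then $gf=0$, so $tf=0$, that is, $vf=bf$. Comparing coefficients gives $f_k=\alpha^{k+1}(b)f_{k+1}$ for all $k\ge0$. Since $\|b\|\le1$,

$$\|f_0\|\le\|f_1\|\le\|f_2\|\le\cdots.$$

But $\|f_k\|\to0$ by (F1). Hence $f=0$ and $hg=1$.

**Step 3: polar decomposition.** By (1),

$$w\beta(a)g=awg=at=t\alpha(a)=wg\alpha(a).$$

Cancel $w$ and apply $E$. The element $c=E(g)$ is invertible in $A$ by Step 2, and

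$$\beta(a)c=c\,\alpha(a)\qquad(a\in A).$$

Taking adjoints gives $c^*\beta(a)=\alpha(a)c^*$ for all $a$, so $c^*c$ commutes with $\alpha(A)$. The unitary $u=c(c^*c)^{-1/2}\in A$ therefore satisfies $\beta(a)u=u\alpha(a)$ for all $a$. Thus the systems are outer conjugate. $\blacksquare$

## 4. Several endomorphisms

This section is not needed for Theorem 1. It shows that the simplification does not depend on having only one variable.

Let $\alpha_1,\dots,\alpha_n$ be unital $*$-endomorphisms of a unital C\*-algebra $A$, with $n$ finite. Write $\alpha(a)=\operatorname{diag}(\alpha_1(a),\dots,\alpha_n(a))$. Consider the universal C\*-algebra generated by a unital copy of $A$ and the entries of a row $v=(v_1,\dots,v_n)$ satisfying

$$v^*v=1_n,\qquad av=v\alpha(a)\quad(a\in A).$$

The *tensor algebra* $\mathcal A=\mathcal T^+(A,\alpha)$ is the closed subalgebra generated by $A$ and $v_1,\dots,v_n$.

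**Theorem 2.** *For systems $(A,\alpha_1,\dots,\alpha_n)$ and $(B,\beta_1,\dots,\beta_m)$, the following are equivalent.*

1. *The tensor algebras are isometrically isomorphic.*
2. *There are a $*$-isomorphism $\gamma:A\to B$ and a unitary $u\in M_{m,n}(A)$ such that $\operatorname{diag}\big(\gamma^{-1}\beta_j\gamma(a)\big)_{j=1}^m=u\alpha(a)u^*$ for all $a\in A$.*
3. *The tensor algebras are completely isometrically isomorphic.*

The equivalence of 2 and 3 is the main result of Katsoulis and Ramsey [5, Theorem 2.6]. Kakariadis and Katsoulis [4, Theorems 4.5 and 5.2] proved the equivalence of 1 and 2 for automorphisms and for stably finite algebras. I have not found the implication 1 ⇒ 2 stated for general systems.

*Proof.* We first record the analogues of (F1)–(F3). For $|z|=1$, universality gives a $*$-automorphism $\zeta_z$ that fixes $A$ and sends $v$ to $zv$. For $k\in\mathbb Z$, put

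$$P_kf=\int_{\mathbb T}z^{-k}\zeta_z(f)\,d\mu(z),$$

where $\mu$ is normalized Haar measure. The contraction $P_k$ extracts the part of degree $k$ from a polynomial. So for $f\in\mathcal A$ we have $P_kf=0$ for $k<0$, and $P_kf\to0$ as $k\to\infty$. By Fejér's theorem, the elements $P_kf$ determine $f$.

For columns $f\in\mathcal A^n$ we have $\|vf\|=\|f\|$. As in (F2), it follows that $P_0:\mathcal A\to A$ is a contractive homomorphism with kernel $v\mathcal A^n$. If both $f$ and $f^*$ lie in $\mathcal A$, then $P_kf=(P_{-k}f^*)^*=0$ for $k>0$, so $f\in A$. Hence the proof of (F3) applies as well.

The implication 3 ⇒ 1 is trivial. For 2 ⇒ 3, identify $A$ with $B$, and let $w$ be the generating row for $\beta$. By universality, $v\mapsto wu$ and $w\mapsto vu^*$ define mutually inverse $*$-isomorphisms, and these carry the tensor algebras onto each other.

For 1 ⇒ 2, identify the two tensor algebras as Banach algebras, so that $A=B$. We use the matrix norms of $\mathcal A=\mathcal T^+(A,\alpha)$. Those of the other tensor algebra give the same topology on matrices of each fixed size, namely entrywise convergence.

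Let $E$ be the constant term with respect to $w$. Then $f\mapsto wf$ is a linear homeomorphism of $\mathcal A^m$ onto $\ker E$. We apply $E$ and $P_k$ to matrices entrywise. Put $b=E(v)\in M_{1,n}(A)$. Since $vb^*$ is a single element of $\mathcal A$,

$$\|b\|^2=\|bb^*\|=\|E(vb^*)\|\le\|vb^*\|=\|b\|,$$

so $\|b\|\le1$. As before, $t=v-b$ satisfies $at=t\alpha(a)$, and $t=wg$ for some $g\in M_{m,n}(\mathcal A)$.

*Step 1.* The subalgebra $A+t\mathcal A^n$ is dense. Approximating each entry of $w$ from it and applying $E$, we obtain $h_i\in M_{n,m}(\mathcal A)$ with $wgh_i=th_i\to w$. Hence $gh_i\to1_m$, and $gh=1_m$ for some $h\in M_{n,m}(\mathcal A)$.

*Step 2.* Each column $f$ of $1_n-hg$ satisfies $gf=0$, so $vf=bf$. Taking parts of degree $k+1$ gives $vP_kf=bP_{k+1}f$. Therefore $\|P_kf\|\le\|P_{k+1}f\|$ for all $k\ge0$. Since $P_kf\to0$, we get $f=0$. Thus $hg=1_n$.

*Step 3.* Cancel $w$ in $w\beta(a)g=wg\alpha(a)$ and apply $E$. The matrix $c=E(g)$ has the two-sided inverse $E(h)$ and satisfies $\beta(a)c=c\,\alpha(a)$. As before, $u=c(c^*c)^{-1/2}$ is the required unitary. $\blacksquare$

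## Appendix. The concrete model is isometric

This is the standard shift model for a contraction. We include it so that the proof of Theorem 1 depends on none of the references.

Let $p=\sum v^ka_k$ be a polynomial and let $\lambda(p)$ be its matrix from Section 2. The model comes from a covariant pair, so $\|\lambda(p)\|\le\|p\|$.

For the reverse inequality, take any covariant pair $(\pi,V)$. Replacing $V$ by $rV$ and letting $r\uparrow1$, we may assume that $\|V\|<1$. Let $\lambda_\pi(p)$ be the matrix obtained by applying $\pi$ to each entry of $\lambda(p)$. Its finite corners are $*$-homomorphic images of those of $\lambda(p)$, so $\|\lambda_\pi(p)\|\le\|\lambda(p)\|$.

By covariance, $D=(1-VV^*)^{1/2}$ commutes with $\pi(A)$. The map $K\xi=(DV^{*j}\xi)_{j\ge0}$ is an isometry, by a telescoping sum. It satisfies $K\pi(a)=\lambda_\pi(a)K$ and $KV^*=S^*K$, where $S$ is the shift. Hence

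$$\sum_kV^k\pi(a_k)=K^*\lambda_\pi(p)K,$$

and this has norm at most $\|\lambda(p)\|$. $\blacksquare$
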